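\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{Sharp Isoperimetric Inequalities for Free Plates\\ with Arbitrary Poisson's Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Chasman's conjecture that the ball maximizes the fundamental tone of a free plate under tension among domains of given volume. The result holds in every dimension $d\geq2$, for every positive tension, and for every Poisson's ratio $\sigma\in(-1/(d-1),1)$, and the ball is the only maximizer. When $\sigma\leq 1/(d-1)$, and hence for all planar plates, we show more: the ball maximizes the harmonic mean of the first $d$ nonzero eigenvalues. The inequality for the fundamental tone also extends to a range of negative Robin parameters. Our trial functions are eigenfunctions of the ball, continued outside the ball with zero radial bending moment. Their energy is controlled through a second order problem in dimension $d+4$, in which Poisson's ratio appears as a boundary coefficient.
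\end{abstract}

\section{Introduction}

The subject of this paper is the vibrating free plate. Let $\Omega\subset\RR^d$, $d\geq 2$, be a bounded Lipschitz domain. Fix a tension $\tau$ and a Poisson's ratio $\sigma$ with
\begin{equation}\label{eq:range}
\tau>0,\qquad -\frac1{d-1}<\sigma<1.
\end{equation}
This is the full range of $\sigma$ for which the bending energy $(1-\sigma)|D^2u|^2+\sigma(\Delta u)^2$ is positive definite in $D^2u$. The modes of the plate are the weak solutions of
\begin{equation}\label{eq:free}
\begin{cases}
\Delta^2u-\tau\Delta u=\omega u&\text{in }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial n^2}+\sigma\Delta u=0&\text{on }\partial\Omega,\\
\tau\frac{\partial u}{\partial n}-\frac{\partial\Delta u}{\partial n}-(1-\sigma)\operatorname{div}_{\partial\Omega}[P_{\partial\Omega}((D^2u)n)]=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $P_{\partial\Omega}$ is the tangential projection. The eigenvalues are
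\[
0=\omega_1(\Omega)<\omega_2(\Omega)\leq\omega_3(\Omega)\leq\cdots\to\infty,
\]
and $\omega_2$ is called the fundamental tone. Throughout, $\Omega^*$ is a ball with the volume of $\Omega$, and $R$ is its radius. Our starting point is a theorem of Chasman \cite{C11}.

\begin{thmA}
Let $\Omega$ be smooth, $\tau>0$ and $\sigma=0$. Then $\omega_2(\Omega)\leq\omega_2(\Omega^*)$, with equality only for balls.
\end{thmA}

Most materials have $\sigma\neq0$. In \cite{C16}, Chasman extended Theorem A to part of the range \eqref{eq:range}, under the assumption that the fundamental mode of the ball has simple angular dependence. She conjectured that the inequality holds throughout \eqref{eq:range} in every dimension. Our first result proves this conjecture.

\begin{thm}\label{thm:main}
For all $d\geq 2$ and all $\tau,\sigma$ satisfying \eqref{eq:range},
\[
\omega_2(\Omega)\leq\omega_2(\Omega^*),
\]
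with equality if and only if $\Omega$ is a ball.
\end{thm}

On the ball the fundamental tone has multiplicity at least $d$, which suggests a stronger inequality.

\begin{thm}\label{thm:sum}
Assume \eqref{eq:range} and $\sigma\leq 1/(d-1)$. (The second condition is automatic when $d=2$.) Then
\[
\frac1{\omega_2(\Omega)}+\cdots+\frac1{\omega_{d+1}(\Omega)}\geq\frac d{\omega_2(\Omega^*)},
\]
with equality if and only if $\Omega$ is a ball.
\end{thm}

We obtain Theorem \ref{thm:main} as the case $\alpha=0$ of a result for Robin plates. Add $\alpha u$ to the left side of the last equation in \eqref{eq:free}, and denote the resulting eigenvalues by $\Lambda_1(\Omega;\alpha)\leq\Lambda_2(\Omega;\alpha)\leq\cdots$.

\begin{thm}\label{thm:robin}
Assume \eqref{eq:range}. Then
\[
\Lambda_2(\Omega;\alpha)\leq\Lambda_2(\Omega^*;\alpha),\qquad\alpha\in[-\tau/R,0].
\]
When $\alpha>-\tau/R$, equality holds if and only if $\Omega$ is a ball.
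\end{thm}

The proof also gives stability in terms of the asymmetry $\mathcal A(\Omega)=\inf_y|\Omega\triangle(\Omega^*+y)|/|\Omega|$.

\begin{corollary}\label{cor:stab}
Assume \eqref{eq:range} and $\alpha\in(-\tau/R,0]$. There is a constant $c>0$, depending only on $d,\sigma,\tau R^2$ and $\alpha R^3$, such that
\[
\Lambda_2(\Omega;\alpha)\leq\big(1-c\,\mathcal A(\Omega)^2\big)\Lambda_2(\Omega^*;\alpha).
\]
\end{corollary}

These results have a long history on the membrane side. Szeg\H{o} \cite{S} and Weinberger \cite{W} showed that the ball maximizes the first nonzero Neumann eigenvalue. Szeg\H{o}'s argument also bounds the sum of the first two reciprocals for simply connected planar domains. Ashbaugh and Benguria \cite{AB} conjectured the corresponding bound for $d$ reciprocals in $\RR^d$. Xia and Wang \cite{XW} obtained the sharp bound for $d-1$ terms, and He, Li and Tang \cite{HLT} proved the conjecture in 2026. Theorem \ref{thm:sum} is the plate version of their theorem, and implies their inequality as $\tau\to\infty$ (Remark \ref{rmk:limit}). Freitas and Laugesen \cite{FL} extended Weinberger's inequality to negative Robin parameters, and Brasco and Pratelli \cite{BP} established its sharp quantitative form.

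For plates, the closest results are Chasman's papers \cite{C11,C16}, the stability estimate of Buoso, Chasman and Provenzano \cite{BCP}, and the work of Chasman and Langford \cite{CL}, who proved Theorem \ref{thm:robin} for $\sigma=0$. We follow the strategy of \cite{CL}, which builds on \cite{W,C11,FL}. Eigenfunctions of the ball are transplanted to $\Omega$ and centered, the boundary term is turned into a volume integral, and the resulting energy density is shown to be larger inside the ball than outside. For Theorem \ref{thm:sum} we also use the idea of \cite{HLT} that one should retain the angular weights during mass transplantation, so that the errors sum to zero over the coordinate directions.

Poisson's ratio causes two difficulties. First, the radial part of the eigenfunction is not concave when $\sigma>0$, and the terms of the energy density cannot all be treated one at a time. We handle this by a change of variables that produces a second order Robin problem in dimension $d+4$, to which the maximum principle applies. Second, the linear continuation used when $\sigma=0$ makes the energy density jump upward at the boundary of the ball. We continue instead with zero radial bending moment, and for $\sigma<0$ we switch to a linear function at a suitable radius.

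We do not treat $\tau=0$. We also do not know whether Theorem \ref{thm:sum} holds when $d\geq3$ and $\sigma>1/(d-1)$.

Section 2 sets up the spectral problem, and Section 3 lists the facts we need about Bessel functions. Sections 4 and 5 determine the second eigenvalue of the ball and its eigenfunctions. The trial functions are built in Section 6, their energy densities are estimated in Section 7, and the theorems are proved in Section 8.

\section{Coercivity and the Spectrum}

For $u\in H^2(\Omega)$ set
\[
e[u]=(1-\sigma)|D^2u|^2+\sigma(\Delta u)^2+\tau|Du|^2,\qquad
\EE(u,u)=\int_\Omega e[u]\,dx+\alpha\int_{\partial\Omega}u^2\,dS.
\]
We write $\EE(\cdot,\cdot)$ for the associated symmetric bilinear form and $Q[u]=\EE(u,u)/\int_\Omega u^2\,dx$ for the Rayleigh quotient.

\begin{proposition}\label{prop:spec}
Under \eqref{eq:range}, the form $\EE$ has discrete spectrum, given by
\[
\Lambda_k(\Omega;\alpha)=\min_{\dim E=k}\ \max_{u\in E\setminus\{0\}}Q[u],
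\]
where $E$ ranges over subspaces of $H^2(\Omega)$. Replacing $(\Omega,\tau,\alpha)$ by $(R^{-1}\Omega,R^2\tau,R^3\alpha)$ multiplies each eigenvalue by $R^4$.
\end{proposition}

\begin{proof}
Since $0\leq(\Delta u)^2\leq d|D^2u|^2$, we have
\[
e[u]\geq\min\{1-\sigma,\,1+(d-1)\sigma\}\,|D^2u|^2+\tau|Du|^2.
\]
For each $\eta>0$ the trace inequality gives $\|u\|^2_{L^2(\partial\Omega)}\leq\eta\|Du\|^2_{L^2(\Omega)}+C_\eta\|u\|^2_{L^2(\Omega)}$. So $\EE(u,u)+C\|u\|^2_{L^2(\Omega)}$ is equivalent to $\|u\|^2_{H^2(\Omega)}$ for large $C$. The first claim follows from the compactness of $H^2(\Omega)\subset L^2(\Omega)$. The second is a change of variables in $Q$.
\end{proof}

From now on we assume $|\Omega|=|\BB|$, where $\BB$ is the unit ball. Until Section 8 we also assume $-\tau<\alpha\leq0$. We use the constants
\begin{gather*}
\beta=-\alpha,\qquad\eps=1-\beta/\tau\in(0,1],\qquad s=(d-1)\sigma\in(-1,d-1),\qquad\kappa=3+s\in(2,d+2),\\
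K_1=(1+s)(d-1-s),\qquad K=(3+s)(d-1-s)=\kappa(d+2-\kappa).
\end{gather*}

\section{Bessel Functions}

For $\nu\geq0$ let $j_{\nu,n}$ be the positive zeros of $J_\nu$, and put
\[
f_\nu(z)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z),\qquad g_\nu(z)=\Gamma(\nu+1)(z/2)^{-\nu}I_\nu(z),\qquad k_\nu(z)=-\frac{zf_\nu'(z)}{f_\nu(z)}.
\]
The functions $f_\nu$ and $g_\nu$ are even and entire, and $g_\nu$ is a power series in $z^2$ with positive coefficients. Up to constant multiples, $f_\nu(ar)$ and $g_\nu(br)$ are the only solutions of $y''+(2\nu+1)y'/r=-a^2y$ and $y''+(2\nu+1)y'/r=b^2y$ that are bounded near $0$. They satisfy
\begin{equation}\label{eq:rec}
f_\nu'(z)=-\frac z{2\nu+2}f_{\nu+1}(z),\qquad g_\nu'(z)=\frac z{2\nu+2}g_{\nu+1}(z).
\end{equation}

\begin{lem}\label{lem:bessel}
The following hold.
\begin{enumerate}
\item $j_{\nu,1}^2>4(\nu+1)$.
\item On $(0,j_{\nu,1})$ the function $f_\nu$ is positive and decreasing, $k_\nu(z)/z^2$ increases strictly from $1/(2\nu+2)$ to $\infty$, and $k_{\nu+1}<k_\nu$.
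\item If $z^2\leq2\nu+2$, then $k_\nu(z)\leq z^2/(\nu+1)$.
\item $g_\nu'\leq g_\nu$ on $[0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical facts $f_\nu(z)=\prod_n(1-z^2/j_{\nu,n}^2)$, $\sum_nj_{\nu,n}^{-2}=1/(4\nu+4)$ and $j_{\nu,n}<j_{\nu+1,n}$ from \cite[Ch.~XV]{Watson}. They give part 1 and the expansion
\[
k_\nu(z)=\sum_n\frac{2z^2}{j_{\nu,n}^2-z^2},
\]
from which part 2 follows. In part 3 each denominator is at least $j_{\nu,n}^2/2$. Part 4 follows from Poisson's formula $g_\nu(z)=c_\nu\int_0^1\cosh(zt)(1-t^2)^{\nu-1/2}\,dt$, where $c_\nu>0$.
\end{proof}

In what follows $\nu=d/2$, so that $2\nu+2=d+2$.

\section{Eigenfunctions of the Unit Ball}

Write $r=|x|$ and $\theta=x/r$. To a radial function $h$ we associate
\[
\rho=rh,\qquad w=-h',\qquad\psi=w/r,\qquad M=\rho''-sw.
\]
The quantity $M$ is the radial bending moment. We will often use the identities
\begin{equation}\label{eq:ids}
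\rho'=h-rw,\qquad\rho''=-2w-rw',\qquad M=-r(r\psi'+\kappa\psi).
\end{equation}

\begin{lem}\label{lem:density}
Let $u=h(r)\,x\cdot\xi$ with $|\xi|=1$, and let $t=\theta\cdot\xi$. Then
\begin{equation}\label{eq:PT}
e[u]=Pt^2+T(1-t^2),\qquad P=M^2+K_1w^2+\tau(\rho')^2,\qquad T=2(1-\sigma)w^2+\tau h^2.
\end{equation}
If $h$ is a smooth function of $r^2$ on $[0,1]$, then on $\BB$ we have $\int_\BB u^2\,dx=|\BB|\int_0^1h^2r^{d+1}\,dr$ and
\begin{equation}\label{eq:reduced}
\frac{\EE(u,u)}{|\BB|}=\int_0^1\big((\psi')^2+\tau\psi^2\big)r^{d+3}\,dr+\kappa\psi(1)^2+\eps\tau h(1)^2.
\end{equation}
These identities are valid for every real $\sigma$.
\end{lem}

\begin{proof}
With $\xi^\perp=\xi-t\theta$, differentiation gives $Du=t\rho'\theta+h\xi^\perp$ and
\[
D^2u=t\rho''\,\theta\otimes\theta-tw\,(I-\theta\otimes\theta)-w\,(\theta\otimes\xi^\perp+\xi^\perp\otimes\theta).
\]
Hence $|D^2u|^2=t^2\big((\rho'')^2+(d-1)w^2\big)+2w^2(1-t^2)$ and $\Delta u=t(\rho''-(d-1)w)$. Completing the square in $\rho''$ yields \eqref{eq:PT}.

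The integrals of $t^2$ and $1-t^2$ over the unit sphere are $|\BB|$ and $(d-1)|\BB|$, and
\begin{equation}\label{eq:total}
P+(d-1)T=M^2+Kw^2+\tau\big((\rho')^2+(d-1)h^2\big).
\end{equation}
Since $\kappa^2+K=\kappa(d+2)$, we find from \eqref{eq:ids} that
\[
(M^2+Kw^2)r^{d-1}=(\psi')^2r^{d+3}+\kappa(r^{d+2}\psi^2)',\qquad
\big((\rho')^2+(d-1)h^2\big)r^{d-1}=\psi^2r^{d+3}+(r^dh^2)'.
\]
Integrating and adding the boundary term $\alpha h(1)^2$ gives \eqref{eq:reduced}.
\end{proof}

The first nonzero Steklov eigenvalue of $\BB$ is $1$. That is, $\int_\BB|Du|^2\,dx\geq\int_{\partial\BB}u^2\,dS$ whenever $u$ has mean zero on $\partial\BB$. Consequently
\begin{equation}\label{eq:stek}
\EE(u,u)\geq\eps\tau\int_\BB|Du|^2\,dx\qquad\text{if }\int_{\partial\BB}u\,dS=0.
\end{equation}

Let $\Lambda_*$ be the minimum of $Q$ over the nonzero functions in $H^2(\BB)$ of the form $h(r)x_1$. The form $\EE$ is invariant under the orthogonal group, so components belonging to orthogonal spherical harmonics are $\EE$-orthogonal. A minimizer is therefore an eigenfunction. We introduce
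\[
L=\frac{d^2}{dr^2}+\frac{d+3}r\frac d{dr},\qquad m(r)=r^{-d-2}\int_0^rh(t)t^{d+1}\,dt=\int_0^1h(rt)t^{d+1}\,dt.
\]
Note that $L$ is the radial Laplacian of $\RR^{d+4}$.

\begin{proposition}\label{prop:ball}
We have $0<\Lambda_*\leq(d+2)\eps\tau$. Define $a,b>0$ by $a^2b^2=\Lambda_*$ and $b^2=a^2+\tau$. Then $a^2<d+2$ and $k_\nu(a)\leq\eps$. After normalization, the minimizer is given by
\[
h(r)=f_\nu(ar)+\gamma g_\nu(br)\qquad\text{with }\gamma>0,
\]
and it satisfies
\begin{equation}\label{eq:EL}
-L\psi+\tau\psi=\Lambda_*m,\qquad\psi'(1)+\kappa\psi(1)=0,\qquad\eps\tau h(1)=\Lambda_*m(1).
\end{equation}
\end{proposition}

\begin{proof}
Positivity follows from \eqref{eq:stek}. The upper bound follows by taking $h\equiv1$ in \eqref{eq:reduced}.

Choose $a_*\in(0,j_{\nu,1})$ with $k_\nu(a_*)=\eps$. By Lemma \ref{lem:bessel}, $a_*^2<(d+2)\eps$. The function $u_*=f_\nu(a_*r)x_1$ satisfies $-\Delta u_*=a_*^2u_*$ in $\BB$ and $\tau\partial_nu_*+\alpha u_*=0$ on $\partial\BB$. The right side of \eqref{eq:reduced} is nondecreasing in $\sigma$, so $Q[u_*]$ is at most its value for $\sigma=1$. Thus
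\begin{equation}\label{eq:membrane}
a^4+\tau a^2=\Lambda_*\leq a_*^4+\tau a_*^2.
\end{equation}
It follows that $a\leq a_*$, which gives $a^2<d+2$ and $k_\nu(a)\leq\eps$.

A minimizer $u=hx_1$ is smooth in $\BB$ and solves $(\Delta+a^2)(\Delta-b^2)u=0$. It is a linear combination of $(\Delta-b^2)u$ and $(\Delta+a^2)u$, each of which is a radial function times $x_1$. Since $\Delta(hx_1)=(h''+(d+1)h'/r)x_1$, we conclude that $h=Af_\nu(ar)+Bg_\nu(br)$ for some constants $A,B$.

Now vary $h$ by an even polynomial $\tilde h$. We have $\tilde h(r)=\tilde h(1)+\int_r^1t\tilde\psi(t)\,dt$, where the number $\tilde h(1)$ and the even polynomial $\tilde\psi$ may be chosen independently. By Fubini's theorem,
\[
\int_0^1h\tilde hr^{d+1}\,dr=m(1)\tilde h(1)+\int_0^1m\tilde\psi r^{d+3}\,dr.
\]
Comparing with the first variation of \eqref{eq:reduced} gives \eqref{eq:EL}.

Finally, by \eqref{eq:rec},
\[
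(d+2)\psi=Aa^2f_{\nu+1}(ar)-Bb^2g_{\nu+1}(br).
\]
The condition $\psi'(1)+\kappa\psi(1)=0$ therefore reads
\[
Aa^2\big(\kappa-k_{\nu+1}(a)\big)f_{\nu+1}(a)=Bb^2\big(bg_{\nu+1}'(b)+\kappa g_{\nu+1}(b)\big).
\]
The coefficients of $A$ and $B$ are positive, because $k_{\nu+1}(a)<k_\nu(a)\leq1$. So $A$ and $B$ are nonzero and have the same sign.
\end{proof}

\section{Identifying the Second Eigenvalue of the Unit Ball}

The next result shows that the assumption on angular dependence made in \cite{C16} is always satisfied.

\begin{proposition}\label{prop:second}
We have $\Lambda_2(\BB;\alpha)=\Lambda_*$. When $\alpha=0$, moreover, $\omega_2(\BB)=\cdots=\omega_{d+1}(\BB)=\Lambda_*$.
\end{proposition}

\begin{proof}
Let $u\in H^2(\BB)$ have mean zero on $\partial\BB$. Split $u=u_0+u_1+u_2$ into its components with spherical harmonics of degree $0$, of degree $1$, and of degree at least $2$. These are orthogonal both in $L^2(\BB)$ and for $\EE$. Below, norms are those of $L^2(\BB)$.

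The radial function $u_0$ vanishes on $\partial\BB$. The first Dirichlet eigenvalue of $\BB$ is $j_{\nu-1,1}^2>2d$, so $\EE(u_0,u_0)\geq2d\tau\|u_0\|^2$. By the definition of $\Lambda_*$, we have $\EE(u_1,u_1)\geq\Lambda_*\|u_1\|^2$. The spherical Laplacian has eigenvalues at least $2d$ in degrees two and higher, so $\|Du_2\|^2\geq2d\|u_2\|^2$. Then \eqref{eq:stek} gives $\EE(u_2,u_2)\geq2d\eps\tau\|u_2\|^2$.

Since $\Lambda_*\leq(d+2)\eps\tau\leq2d\eps\tau$, we have shown that $Q\geq\Lambda_*$ on a subspace of codimension one. Hence $\Lambda_2(\BB;\alpha)\geq\Lambda_*$. On the other hand, $hx_1,\dots,hx_d$ are $d\geq2$ independent eigenfunctions with eigenvalue $\Lambda_*>0$. Both claims follow.
\end{proof}

\section{Constructing the Trial Functions}

Let $h$ be the function of Proposition \ref{prop:ball}, and set
\[
Y=\tau\rho'-\beta\rho.
\]
We first study these functions on the unit interval.

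\begin{lem}\label{lem:inside}
On $[0,1]$ the following hold.
\begin{enumerate}
\item $0<\psi<\eps h$, $\psi'\leq0$ and $\rho'>0$. Also $Y\geq\eps\tau(1-r^2)h$.
\item $M\leq0$, and $M(1)=0$.
\item $\tau\psi\leq\Lambda_*m\leq\Lambda_*h/d$.
\item $w'\leq\dfrac{3\eps\tau}{2d}(1-r^2)h$.
\item $Y(1)>\sqrt\tau\,w(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\psi=X-Z$, where
\[
X=\frac{a^2}{d+2}f_{\nu+1}(ar),\qquad Z=\frac{\gamma b^2}{d+2}g_{\nu+1}(br).
\]
Both functions are positive, $X$ decreases and $Z$ increases. Furthermore,
\begin{equation}\label{eq:Lpsi}
-L\psi=a^2X+b^2Z>0.
\end{equation}

1. We have $\psi'<0$ on $(0,1]$ and $\psi(1)=-\psi'(1)/\kappa>0$, so $\psi>0$. By Lemma \ref{lem:bessel},
\[
\psi<X=\frac{k_\nu(ar)}{r^2}f_\nu(ar)\leq k_\nu(a)f_\nu(ar)\leq\eps h.
\]
Thus $\rho'=h-r^2\psi>0$, and
\[
Y\geq\tau h\big(1-\eps r^2-(1-\eps)r\big)\geq\eps\tau(1-r^2)h.
\]

2. The function
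\[
r\psi'+\kappa\psi=\big(\kappa-k_{\nu+1}(ar)\big)X-(rZ'+\kappa Z)
\]
is a product of positive decreasing functions minus an increasing function. It vanishes at $r=1$, so it is nonnegative. Now use \eqref{eq:ids}.

3. The first inequality follows from \eqref{eq:EL} and \eqref{eq:Lpsi}. The second holds because, by part 1,
\[
\big(r^{d+2}(h-dm)\big)'=r^{d+1}(2h-r^2\psi)\geq0.
\]

4. We have $w'=\psi+r\psi'$ and $L(r\psi')=r(L\psi)'+2L\psi$. Since $h$ decreases, so does $m$. Using \eqref{eq:EL}, part 3 and $\Lambda_*\leq(d+2)\eps\tau$, we obtain
\[
(\tau-L)w'=3\Lambda_*m+\Lambda_*rm'-2\tau\psi\leq\frac{3(d+2)\eps\tau}d\,h.
\]
By part 2 and $\kappa<d+4$, we have $Lh=-(r\psi'+(d+4)\psi)\leq0$. Therefore
\[
(\tau-L)\big[(1-r^2)h\big]\geq2(d+4)h-4r^2\psi\geq2(d+2)h.
\]
Also $w'(1)=(1-\kappa)\psi(1)<0$. The claim follows from the maximum principle for $\tau-\Delta$ on the unit ball of $\RR^{d+4}$.

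5. In this step all functions are evaluated at $r=1$, where $w=\psi$. By \eqref{eq:EL},
\[
Y=\eps\tau h-\tau\psi=\Lambda_*m-\tau\psi=-L\psi.
\]
Put $k=k_{\nu+1}(a)$. Lemma \ref{lem:bessel} gives $k\leq\min\{1,a^2\}$ and $Z'\leq bZ$. The boundary condition then yields
\[
\kappa\psi=kX+Z'\leq k\psi+(k+b)Z.
\]
Since $\kappa-k>1$, it follows that $Z>\psi/(b+k)$. By \eqref{eq:Lpsi} and $X>\psi$,
\[
Y\geq\Big(k+\frac{b^2}{b+k}\Big)\psi\geq b\psi>\sqrt\tau\,\psi.\qedhere
\]
\end{proof}

We now extend $h$ to $[0,\infty)$ as a $C^1$ function by prescribing $w=-h'$:
\begin{equation}\label{eq:ext}
w(r)=\begin{cases}w(1)\,r^{-2-s}&\text{for }1<r\leq r_0,\\ w(r_0)\,(r_0/r)^2&\text{for }r>r_0.\end{cases}
\end{equation}
If $s\geq0$ we take $r_0=\infty$. If $s<0$, then $r_0$ is the first zero of $Y$ beyond $r=1$, computed from the first line of \eqref{eq:ext}, with $r_0=\infty$ if there is no such zero. By \eqref{eq:ids},
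\begin{equation}\label{eq:extM}
\rho''=sw\ \text{ and }\ M=0\quad\text{on }(1,r_0),\qquad\qquad\rho''=0\ \text{ and }\ M=-sw\quad\text{on }(r_0,\infty).
\end{equation}

\begin{lem}\label{lem:outside}
On $(0,\infty)$ we have $\rho>0$, $\rho'\geq0$, $w>0$ and $Y\leq(\tau-\beta r)h$. On $[1,\infty)$ the function $w$ is strictly decreasing, and
\begin{equation}\label{eq:bracket}
(2\tau-\beta r)w+\beta\rho'>0.
\end{equation}
\end{lem}

\begin{proof}
The claims about $w$ are clear, and the bound on $Y$ follows from $\rho'=h-rw\leq h$. If $s\geq0$, then $\rho$ is convex on $[1,\infty)$, so $\rho'\geq\rho'(1)>0$ there. If $s<0$, then $\rho'$ has no zero in $[1,r_0)$, since at a first zero we would have $Y=-\beta\rho\leq0$. Beyond $r_0$ it equals the constant $\beta\rho(r_0)/\tau\geq0$. Thus $\rho'\geq0$ and $\rho>0$ in both cases.

Inequality \eqref{eq:bracket} is immediate when $\beta r<2\tau$, so suppose $\beta r\geq2\tau$. Let $r_1=1$ if $s\geq0$, and $r_1=r_0$ if $s<0$. In the latter case $0<Y\leq(\tau-\beta r)h$ on $[1,r_0)$, which forces $r_0\leq\tau/\beta$. So in both cases $r>r_1$, $Y(r_1)\geq0$, and $\rho$ is convex on $[r_1,\infty)$. In particular $r^2w=\rho-r\rho'$ is nonincreasing there, and
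\[
r^2w(r)\leq\rho(r_1)\leq\frac\tau\beta\rho'(r_1)\leq\frac\tau\beta\rho'(r)\leq r\rho'(r).
\]
Thus $rw\leq\rho'$, and the left side of \eqref{eq:bracket} is at least $2\tau w$.
\end{proof}

Our trial functions are
\[
u_k(x)=h(r)x_k=\rho(r)\theta_k,\qquad k=1,\dots,d.
\]
They are $C^1$ with locally bounded second derivatives, so they belong to $H^2(\Omega)$. We center them as in \cite{FL,CL}.

\begin{lem}\label{lem:com}
Let $v\in L^2(\Omega)$ satisfy $\int_\Omega v\,dx\neq0$. The origin can be chosen so that $\int_\Omega u_kv\,dx=0$ for all $k$.
\end{lem}

\begin{proof}
We may assume $\int_\Omega v\,dx>0$. Let $G(r)=\int_0^r\rho(t)\,dt$ and $\Phi(y)=\int_\Omega G(|x-y|)v(x)\,dx$. Since $h$ is decreasing, $\rho(2r)\leq2\rho(r)$ and $G(r)\geq r\rho(r)/2$. If $|x|\leq D\leq|y|$, it follows that
\[
\big|G(|x-y|)-G(|y|)\big|\leq D\rho(2|y|)\leq\frac{4D}{|y|}G(|y|).
\]
Hence $\Phi(y)\to\infty$ as $|y|\to\infty$. At a minimum point $y$ of $\Phi$ we have $\int_\Omega h(|x-y|)(x-y)v(x)\,dx=0$, and we take this point as the origin.
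\end{proof}

\section{Inequalities for the Energy Densities}

Adapting the terminology of \cite{C11,CL}, we call a function $F$ on $(0,\infty)$ \emph{partially monotonic} if $F(r)\geq F(1)$ for $r<1$ and $F(r)\leq F(1)$ for $r>1$. It is \emph{strictly} partially monotonic if both inequalities are strict. Values at the single radius $r_0$ are immaterial. The density needed for Theorem \ref{thm:robin} is
\[
N=P+(d-1)T-\beta\Big(2\rho\rho'+\frac{d-1}r\rho^2\Big).
\]

\begin{lem}\label{lem:N}
The function $N$ is strictly partially monotonic.
\end{lem}

\begin{proof}
By \eqref{eq:total}, we have $N=M^2+N_0$, where
\begin{equation}\label{eq:N0}
N_0=Kw^2+\frac{Y^2-\beta^2\rho^2}\tau+(d-1)S,\qquad S=(\tau-\beta r)h^2.
\end{equation}
The function $N_0$ is continuous, and $N(1)=N_0(1)$. Differentiating, we find $S'=-h[(2\tau-\beta r)w+\beta\rho']$ and
\begin{equation}\label{eq:N0prime}
\tfrac12N_0'=Kww'+Y\rho''-\beta(\rho')^2-\frac{d-1}2h\big[(2\tau-\beta r)w+\beta\rho'\big].
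\end{equation}

\emph{The interval $(0,1)$.} It suffices to show that $N_0'<0$. Here $Y>0$ and $\rho'>0$, so
\[
\tfrac12N_0'\leq Kww'+Y\rho''-(d-1)(\tau-\beta r)hw.
\]
Suppose first that $w'\leq0$ at the point in question. Since $M\leq0$, $s<d-1$ and $Y\leq(\tau-\beta r)h$, we have
\begin{equation}\label{eq:absorb}
Y\rho''\leq sYw<(d-1)(\tau-\beta r)hw.
\end{equation}
Hence $N_0'<0$. Suppose instead that $w'>0$. Then $\rho''<-2w$ by \eqref{eq:ids}, and $\tau-\beta r\geq\eps\tau$. Parts 1 and 4 of Lemma \ref{lem:inside} give
\[
\frac{N_0'}{2w}<Kw'-2Y-(d-1)\eps\tau h\leq\eps\tau(1-r^2)h\Big(\frac{3K}{2d}-(d+1)\Big).
\]
The last factor is nonpositive, because $K\leq(d+2)^2/4$ and
\[
8d(d+1)-3(d+2)^2=(5d+6)(d-2)\geq0.
\]

\emph{The interval $(1,\infty)$ when $s\geq0$.} Here $N=N_0$, $w'<0$ and $\rho''=sw\geq0$. Where $Y\leq0$, every term of \eqref{eq:N0prime} is nonpositive by \eqref{eq:bracket}, and the first is negative. Where $Y>0$, inequality \eqref{eq:absorb} applies again. So $N'<0$.

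\emph{The interval $(1,\infty)$ when $s<0$.} Now $Y\rho''\leq0$ throughout, by \eqref{eq:extM} and the choice of $r_0$. Thus $N_0'<0$. The term $M^2$ vanishes on $(1,r_0)$ and decreases on $(r_0,\infty)$. It remains to check that $N(r_0^+)<N(1)$ when $r_0$ is finite. In \eqref{eq:N0}, the terms $Kw^2$, $-\beta^2\rho^2/\tau$ and $(d-1)S$ are nonincreasing on $[1,\infty)$. For the remaining terms of $N$, part 5 of Lemma \ref{lem:inside} gives
\begin{equation}\label{eq:jump}
\Big(M^2+\frac{Y^2}\tau\Big)(r_0^+)=s^2w(r_0)^2<w(1)^2<\frac{Y(1)^2}\tau.
\end{equation}
This completes the proof.
\end{proof}

For Theorem \ref{thm:sum} we must treat $P$ and $T$ separately. The function $P$ need not be partially monotonic when $\sigma>0$, but a fraction of the mass density corrects this.

\begin{lem}\label{lem:PT}
Suppose $\alpha=0$ and $s\leq1$. Then:
\begin{enumerate}
\item $\lambda P-\rho^2$ is partially monotonic for every $\lambda\in[0,d/\Lambda_*]$;
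\item $T$ is strictly decreasing on $(0,\infty)$;
\item $T(1)>P(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\eps=1$ and $Y=\tau\rho'$.

1. The claim holds for $\lambda=0$. By taking convex combinations, it suffices to treat $P-\Lambda_*\rho^2/d$. Write this function as $M^2+F$, where $F=K_1w^2+\tau(\rho')^2-\Lambda_*\rho^2/d$. Part 3 of Lemma \ref{lem:inside} gives $\tau w\leq\Lambda_*\rho/d$ on $[0,1]$. This persists for $r>1$, where $w$ decreases and $\rho$ does not. Hence
\[
\tfrac12F'\leq K_1ww'+\tau\rho'(\rho''-w).
\]
On all of $(0,\infty)$ we have $\rho''\leq\max\{s,0\}w\leq w$, so $F'\leq0$ wherever $w'\leq0$. If $w'>0$, then $r<1$ and $\rho''<-2w$. In that case parts 1 and 4 of Lemma \ref{lem:inside} give $w'\leq3\tau\rho'/(2d)$. Since $K_1\leq2d$,
\[
\tfrac12F'\leq w(K_1w'-3\tau\rho')\leq0.
\]
So $F$ is nonincreasing. As $M=0$ on $[1,r_0)$, this proves the required inequalities for $r<r_0$. For $r>r_0$ we have $\rho'=0$, and \eqref{eq:jump} gives
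\[
P=(s^2+K_1)w^2\leq\tau\rho'(1)^2+K_1w(1)^2=P(1).
\]
Since $\rho\geq\rho(1)$ there, part 1 follows.

2. The claim is clear on $[1,\infty)$, where $w$ and $h$ are positive and decreasing. On $[0,1]$ consider
\[
\Psi=\frac{\tau h(0)}{2(d+4)}\Big(1+\frac2\kappa-r^2\Big).
\]
Then $\Psi'(1)+\kappa\Psi(1)=0$ and $-L\Psi=\tau h(0)\geq\Lambda_*m\geq-L\psi$, where we used $m\leq h(0)/(d+2)$. It follows that $\Psi-\psi$ is nonincreasing. The boundary condition then shows that it is nonnegative at $r=1$, so $\psi\leq\Psi$. Also $\psi\leq h\leq h(0)$, whence $h\geq h(0)(1-r^2/2)$. Since $\kappa>2$, we conclude that
\begin{equation}\label{eq:psibound}
\psi\leq\frac{\tau h}{d+4}\quad\text{on }[0,1],\qquad\psi(1)\leq\frac{2\tau h(1)}{\kappa(d+4)}.
\end{equation}
Now $w'\leq\psi$ and $2(1-\sigma)<4<d+4$. Therefore $T'=2w\big(2(1-\sigma)w'-\tau h\big)<0$ on $(0,1)$.

3. At $r=1$ we have $M=0$, $\rho'=h-w$ and $w=\psi<h$. Thus
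\[
T(1)-P(1)=w\big[(2(1-\sigma)-K_1)w+\tau(2h-w)\big]\geq w(\tau h-K_1w).
\]
Since $s\leq1$, we have $K_1/\kappa\leq d/2$. So \eqref{eq:psibound} gives $K_1w(1)<\tau h(1)$.
\end{proof}

\section{Proofs of the Isoperimetric Inequalities}

We use mass transplantation in the following form.

\begin{lem}\label{lem:transplant}
Let $F$ be partially monotonic and bounded on bounded intervals. Let $\phi=\phi(\theta)$ be bounded, and positive almost everywhere. Then
\[
\int_\Omega F\phi\,dx\leq\int_\BB F\phi\,dx+F(1)\Big(\int_\Omega\phi\,dx-\int_\BB\phi\,dx\Big).
\]
The inequality is strict if $F$ is strictly partially monotonic and $\Omega\neq\BB$.
\end{lem}

\begin{proof}
Integrate the pointwise inequality $(F-F(1))\,\phi\,(1_\Omega-1_\BB)\leq0$. A Lipschitz domain is the interior of its closure, so $\Omega\neq\BB$ implies $|\Omega\triangle\BB|>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:robin}]
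By Proposition \ref{prop:spec} we may take $R=1$. Suppose first that $-\tau<\alpha\leq0$, and let $v$ be an eigenfunction for $\Lambda_1(\Omega;\alpha)$. If $v$ has mean zero, then $\alpha<0$, and constants are admissible for the second eigenvalue. In that case
\[
\Lambda_2(\Omega;\alpha)\leq\alpha|\partial\Omega|/|\Omega|<0<\Lambda_*.
\]
Otherwise, Lemma \ref{lem:com} lets us assume that every $u_k$ is orthogonal to $v$. Sum the inequalities $\Lambda_2(\Omega;\alpha)\int_\Omega u_k^2\,dx\leq\EE(u_k,u_k)$ over $k$. By \eqref{eq:PT},
\[
\Lambda_2(\Omega;\alpha)\int_\Omega\rho^2\,dx\leq\int_\Omega\big(P+(d-1)T\big)\,dx-\beta\int_{\partial\Omega}\rho^2\,dS.
\]
As in \cite{FL}, the divergence theorem gives
\[
\int_{\partial\Omega}\rho^2\,dS\geq\int_{\partial\Omega}\rho^2\,\theta\cdot n\,dS=\int_\Omega\Big(2\rho\rho'+\frac{d-1}r\rho^2\Big)\,dx,
\]
with equality for $\BB$. In particular $\int_\BB N\,dx=\Lambda_*\int_\BB\rho^2\,dx$. Apply Lemma \ref{lem:transplant} with $\phi=1$ to $N$ and to $-\rho^2$. This yields
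\begin{equation}\label{eq:chain}
\Lambda_2(\Omega;\alpha)\int_\Omega\rho^2\,dx\leq\int_\Omega N\,dx\leq\int_\BB N\,dx=\Lambda_*\int_\BB\rho^2\,dx\leq\Lambda_*\int_\Omega\rho^2\,dx.
\end{equation}
By Lemma \ref{lem:N}, the second inequality is strict unless $\Omega=\BB$. Since $\Lambda_*=\Lambda_2(\BB;\alpha)$ by Proposition \ref{prop:second}, this proves both theorems for $\alpha>-\tau$.

For the endpoint, note that the eigenvalues are nondecreasing in $\alpha$. For every $\alpha\in(-\tau,0]$ we therefore have
\[
\Lambda_2(\Omega;-\tau)\leq\Lambda_2(\Omega;\alpha)\leq(d+2)(\tau+\alpha),
\]
and so $\Lambda_2(\Omega;-\tau)\leq0$. Inequality \eqref{eq:stek} remains valid for $\eps=0$ and shows that $\Lambda_2(\BB;-\tau)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Take $R=1$ and $\alpha=0$. Equality holds for balls by Proposition \ref{prop:second}, so assume that $\Omega$ is not a ball. Choose the origin by Lemma \ref{lem:com} with $v=1$. The matrices
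\[
\mathsf E=\big(\EE(u_k,u_l)\big),\qquad\mathsf M=\Big(\int_\Omega u_ku_l\,dx\Big)
\]
are positive definite. After a rotation we may assume that $\mathsf E$ is diagonal. The $u_k$ have mean zero, so by the min-max principle the $k$th smallest eigenvalue of $\mathsf M^{-1}\mathsf E$ is at least $\omega_{k+1}(\Omega)$. This gives Hersch's trace inequality \cite{H},
\begin{equation}\label{eq:trace}
\sum_{k=1}^d\frac1{\omega_{k+1}(\Omega)}\geq\operatorname{tr}(\mathsf E^{-1}\mathsf M)=\sum_{k=1}^d\frac{\mathsf M_{kk}}{\mathsf E_{kk}}.
\end{equation}

Set
\[
z_k=\int_\Omega\theta_k^2\,dx-\int_\BB\theta_k^2\,dx,\qquad m_0=\int_\BB\rho^2\theta_1^2\,dx,\qquad c_0=T(1)-P(1).
\]
Then $\sum_kz_k=0$, and $c_0>0$ by Lemma \ref{lem:PT}. Let $0<\lambda\leq d/\Lambda_*$. By Lemma \ref{lem:PT}, we may apply Lemma \ref{lem:transplant} to $\lambda P-\rho^2$ with $\phi=\theta_k^2$, and to $\lambda T$ with $\phi=1-\theta_k^2$. The second of these inequalities is strict. Adding them and using \eqref{eq:PT}, we get
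\begin{equation}\label{eq:dir}
\mathsf M_{kk}-\lambda\mathsf E_{kk}>(1-\lambda\Lambda_*)m_0+z_k\big(\rho(1)^2+\lambda c_0\big).
\end{equation}

Let $C=(\rho(1)^2+c_0/\Lambda_*)/m_0>0$. We claim that
\begin{equation}\label{eq:claim}
\Lambda_*\frac{\mathsf M_{kk}}{\mathsf E_{kk}}>\min\{d,\,1+Cz_k\}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $1+Cz_k\leq0$, the claim is trivial.
\item If $0<1+Cz_k<d$, take $\lambda=(1+Cz_k)/\Lambda_*$. The right side of \eqref{eq:dir} then equals $Cc_0z_k^2/\Lambda_*\geq0$.
\item If $1+Cz_k\geq d$, take $\lambda=d/\Lambda_*$. Then $z_k>0$, and the right side of \eqref{eq:dir} is at least $(1-d+Cz_k)m_0\geq0$.
\end{itemize}
This proves \eqref{eq:claim}.

If $1+Cz_k\geq d$ for some $k$, then that term of the last sum in \eqref{eq:trace} already exceeds $d/\Lambda_*$, and the other terms are positive. If not, then \eqref{eq:claim} shows that the sum exceeds $\sum_k(1+Cz_k)/\Lambda_*=d/\Lambda_*$. Since $\Lambda_*=\omega_2(\BB)$, the proof is complete.
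\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
We argue in the manner of \cite{BP,BCP}, with $R=1$. Since $\mathcal A(\Omega)\leq2$, the case $\Lambda_2(\Omega;\alpha)<0$ is covered by any $c\leq1/4$. So we may assume that \eqref{eq:chain} holds.

As $\rho'>0$ on $[0,1]$, we have $\rho(1)^2-\rho^2\geq c_1(1-r)$ there for some $c_1>0$. The set $\{x\in\BB:1-r<t\}$ has measure at most $d|\BB|t$. Therefore
\[
\int_\Omega\rho^2\,dx-\int_\BB\rho^2\,dx\geq c_1\int_{\BB\setminus\Omega}(1-r)\,dx\geq\frac{c_1|\BB\setminus\Omega|^2}{2d|\BB|}\geq\frac{c_1|\BB|}{8d}\,\mathcal A(\Omega)^2.
\]
Inserting this in \eqref{eq:chain} gives $\Lambda_2(\Omega;\alpha)\leq\Lambda_*/(1+c_2\mathcal A(\Omega)^2)$ for some $c_2>0$. The corollary follows with $c=c_2/(1+4c_2)$.
\end{proof}

\begin{remark}\label{rmk:limit}
Let $0=\mu_1<\mu_2\leq\cdots$ be the Neumann eigenvalues of the Laplacian. The min-max principle gives $\omega_k(\Omega)\geq\tau\mu_k(\Omega)$. When $\eps=1$ we have $a_*^2=\mu_2(\BB)$, so \eqref{eq:membrane} reads $\omega_2(\BB)\leq\mu_2(\BB)^2+\tau\mu_2(\BB)$. For $|\Omega|=|\BB|$, Theorem \ref{thm:sum} thus implies
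\[
\sum_{k=2}^{d+1}\frac1{\mu_k(\Omega)}\geq\frac{d\tau}{\mu_2(\BB)^2+\tau\mu_2(\BB)}.
\]
Letting $\tau\to\infty$ recovers the inequality of He, Li and Tang \cite{HLT}.
\end{remark}

\end{document}
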